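\documentclass[twoside,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cod}{\operatorname{Cod}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\WKL}{\mathsf{WKL}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\CARD}{\mathrm{CARD}}
\newcommand{\WPHP}{\mathrm{WPHP}}
\newcommand{\GPHP}{\mathrm{GPHP}}
\newcommand{\PPHP}{\mathrm{PPHP}}
\newcommand{\FRT}{\mathrm{FRT}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}

\begin{document}

\title{Finite Partitions and the Failure of Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the presence of collection, the failure of induction implies pigeonhole principles for definable maps of every complexity.
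We determine all of its first order consequences.
The Partition Pigeonhole Principle $\PPHP$ says that for each formula there is a number $b$ such that every finite set splits into at most $b$ finite pieces on which the formula is constant.
For every $n \geq 1$, the first order part of $\RCA_0^* + B\Sigma^0_n + \neg I\Sigma^0_n$ is axiomatized by $B\Sigma_n + \exp + \PPHP$, and the relativized scheme axiomatizes the $\Pi^1_1$ part.
We also characterize the countable models that expand to this theory.
Over $I\Sigma_n$, $\PPHP$ is strictly stronger than the theory of $\aleph_\omega$-like models, but it does not imply the Weak Pigeonhole Principle.
\end{abstract}

\maketitle

\section{Introduction}\label{s:Introduction}

Principles of finite combinatorics, when asserted of definable objects, usually serve as weak substitutes for induction.
Some of them also follow from the \emph{failure} of induction.
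The aim of this article is to find the strongest principle that follows in this way.
We begin with the background.

Dimitracopoulos and Paris \cite{DP86} proved that the pigeonhole principle for $\Sigma_{n+1}$-maps is equivalent to $B\Sigma_{n+1}$.
Kaye \cite{Kaye95} introduced two weaker schemes, $\CARD$ and $\GPHP$, while searching for combinatorial axioms for the $\kappa$-like models of arithmetic.
In \cite{Kaye97} he showed that every model of $B\Sigma_n + \exp + \neg I\Sigma_n$ is elementarily equivalent to a $\kappa$-like model, for each singular $\kappa$.
So this finitely axiomatized theory proves $\GPHP$ for all definable maps, which no $I\Sigma_m$ does.
Belanger et al.\ \cite{BCWWY} studied a Weak Pigeonhole Principle $\WPHP$.
Wang \cite{Wang} added a definable Finite Ramsey Theorem $\FRT$, and separated the $\Sigma_{n+1}$-instances of several of these schemes.

The same phenomenon matters in reverse mathematics, where models of
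\[
  T_n = \RCA_0^* + B\Sigma^0_n + \neg I\Sigma^0_n \qquad (n \geq 1)
\]
are a basic tool (e.g., \cite{CSY}).
Ko{\l}odziejczyk, Kowalik and Yokoyama \cite{KKY} showed that $T_1$ proves $\CARD$, and used this to obtain first order consequences of Ramsey's Theorem over $\RCA_0^*$.
Fiori-Carones et al.\ \cite{FKWY} proved an isomorphism theorem for models of $T_1$ with Weak K\"onig's Lemma, and used it to analyse the $\Pi^1_2$-sentences that are $\Pi^1_1$-conservative over $T_n$.
The failure of collection behaves differently: by a theorem of Towsner \cite{Towsner}, adding $\neg B\Sigma^0_{n+1}$ to $\RCA_0 + I\Sigma^0_n$ yields no new $\Pi^1_1$-consequences.
As far as we know, no explicit axiomatization of the first order consequences of $T_n$ has been given for any $n$.

We give one for every $n$, and it is again a pigeonhole principle.
The \emph{Partition Pigeonhole Principle} $\PPHP$ consists of the sentences
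\begin{equation}\label{eq:PPHP}
  \exists b\, \forall p\, \forall c\, \exists g\colon c \to b\ \forall x,y < c\,
  \big(g(x) = g(y) \to (\varphi(x,p) \leftrightarrow \varphi(y,p))\big),
\end{equation}
where $\varphi$ is any formula and $g$ ranges over finite functions.
The ordinary pigeonhole principle finds one large homogeneous set.
$\PPHP$ covers the whole domain with finite homogeneous sets, whose number does not depend on the domain.
Our main result, Theorem \ref{thm:main}, is that
\[
  \text{the first order part of } T_n \text{ is axiomatized by } B\Sigma_n + \exp + \PPHP.
\]
The same holds for the $\Pi^1_1$ part.
It follows that $B\Sigma_1 + \exp + \PPHP$ is the theory of the exponentially closed cuts that are not semiregular.
In the analogy of Kirby and Paris \cite{KP} these cuts correspond to singular cardinals, so this solves the version for cuts of Kaye's axiomatization problem.

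That $T_n$ proves $\PPHP$ can be read off the automorphism arguments of Kossak \cite{Kossak}, Kaye \cite{Kaye91} and \cite{FKWY}.
The new part is the converse.
Although $\PPHP$ speaks only of bounded sets, a fixed point argument shows that it implies a piecewise form of collection for all formulas.
This gives a version of Gaifman's theorem \cite{Gaifman} on the elementarity of cofinal extensions.
It then remains to construct a cofinal extension in which $I\Sigma^0_1$ fails.

Section 2 fixes the terminology and lists the results that we quote.
Section 3 derives $\PPHP$ from the failure of induction, and $\GPHP$ and $\FRT$ from $\PPHP$.
Section 4 treats cofinal extensions.
Section 5 proves the main theorem, together with a criterion for a countable model to expand to $T_n$.
Section 6 compares $\PPHP$ with $\WPHP$ and with the theory of $\kappa$-like models, and section 7 lists some questions.

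\section{Formalizations}\label{s:Formalizations}

We follow \cite{HP} for first order arithmetic and \cite{Simpson} for second order arithmetic.
The theory $\RCA_0^*$ of \cite{SS} is $\RCA_0$ with $I\Sigma^0_1$ replaced by $I\Delta^0_0 + \exp$. It proves $B\Sigma^0_1$.

To treat first order and $\Pi^1_1$-sentences together, we work with structures $\M = (M,B)$, where $B \subseteq M$.
For such a structure, formula classes and schemes refer to the language with a predicate for $B$.
We identify $M$ with $(M,\emptyset)$.
We say that $\M$ \emph{expands to} a theory $T$ if $(M,\mathcal{X}) \models T$ for some $\mathcal{X}$ containing $B$.
A set or function is \emph{finite} if it is coded in $M$, and a number is identified with the set of its predecessors.
The \emph{blocks} of a function are the nonempty preimages of its values.

As in \cite{BCWWY,Wang}, $\Sigma_n\colon y \to (x)^e_k$ means that every $\Sigma_n$-map from $[y]^e$ to $k$ has a finite homogeneous set of size $x$.
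The least $y$ that works for finite maps is $R(x,e,k)$, a function provably total in $I\Sigma_1$.
The sentence $\CARD(\Sigma_n)$ says that there is no $\Sigma_n$-injection of the universe into a number, and
\begin{align*}
  \GPHP(\Sigma_n) &\quad\text{is}\quad \forall x\, \exists y\, (\Sigma_n\colon y \to (2)^1_x),\\
  \WPHP(\Sigma_n) &\quad\text{is}\quad \forall x > 0\, (\Sigma_n\colon 2x \to (2)^1_x),\\
  \FRT(\Sigma_n) &\quad\text{is}\quad \forall x,e,k\, \exists y\, (\Sigma_n\colon y \to (x)^e_k).
\end{align*}
Let $\PPHP(\Sigma_n)$ be \eqref{eq:PPHP} for a universal $\Sigma_n$-formula $\varphi$.
A name without $(\Sigma_n)$ denotes the scheme for all $n$.

There is a semantic counterpart of $\PPHP$.
Call a function on a subset of $M^m$ \emph{fine} if each of its blocks lies inside one orbit of $\Aut(\M)$.
Call $b \in M$ an \emph{orbit bound} of $\M$ if for every $c \in M$ there is a fine finite function $g\colon c \to b$.
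Automorphisms respect the coding of tuples, so there are then fine finite functions $c^m \to b$ for all standard $m$.
An orbit bound is necessarily nonstandard.

A proper cut $J$ of $K \models I\Delta_0 + \exp$ is \emph{singular} if it is closed under exponentiation and there is a finite set $S$ in $K$ such that $|S| \in J$ and $S \cap J$ is cofinal in $J$.
The traces on $J$ of the finite sets of $K$ form the family $\Cod(K/J)$.

We use the following known results.

\begin{theorem}\label{thm:knowns}
Let $n \geq 1$.
\begin{enumerate}
  \item (Chong and Mourad \cite{CM}) In a model of $B\Sigma_1 + \exp$, any two disjoint bounded $\Sigma_1$-sets are separated by a finite set.
  \item (\cite[Lemma 9]{KY}; see also \cite[\S\S 1--2]{FKWY}) If $\M \models B\Sigma_1 + \exp + \neg I\Sigma_1$, then there are a proper $\Sigma_1$-cut $I$ closed under exponentiation and an increasing cofinal map $i \mapsto a_i$ from $I$ to $M$ whose graph is $\Delta_1$.
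  \item (Simpson and Smith \cite{SS}) If $J$ is a proper cut of $K \models I\Delta_0 + \exp$ closed under exponentiation, then $(J,\Cod(K/J)) \models \RCA_0^*$.
  \item (Belanger \cite{Belanger}, as stated in \cite[Theorem 1.1]{FKWY}) If $(M,A) \models B\Sigma_{n+1}$ and $(M,A' \oplus C) \models B\Sigma_n$, then there is $D$ such that $(M,A \oplus D) \models B\Sigma_{n+1}$ and $C$ is $\Delta_2$ in $A \oplus D$.
  \item (Solovay; see \cite{Paris,EW}) Every countable recursively saturated model of $B\Sigma_1 + \exp$ is isomorphic to a proper cut of itself.
  \item (See \cite[Theorem 2.1 and Proposition 2.3]{Wang}) $I\Sigma_n \not\vdash \CARD(\Sigma_{n+1})$. A $\Sigma_{n+1}$-elementary cofinal extension of a model of $I\Sigma_n$ satisfies $I\Sigma_n$.
\end{enumerate}
\end{theorem}

In $\RCA_0$, an unbounded set has finite subsets of every size.
So (3) shows that $(J,\Cod(K/J)) \models T_1$ whenever $J$ is singular in $K$.

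We write $B^{(k)}$ for the $k$-th jump of $B$, regarded as a definable set.
We use Post's theorem in the following form (see \cite{HP,Belanger}).
If $(M,B) \models B\Sigma_n + \exp$ and $k < n$, then $(M,B^{(k)}) \models B\Sigma_{n-k} + \exp$, and the $\Sigma_{n-k}$-sets of $(M,B^{(k)})$ are the $\Sigma_n$-sets of $(M,B)$.
Finally, we recall a standard fact.

\begin{proposition}\label{pro:cofinal}
A $\Delta_0$-elementary cofinal extension of a model of $B\Sigma_1$ is $\Sigma_2$-elementary.
\end{proposition}

\begin{proof}
Cofinality gives $\Sigma_1$-elementarity, so $\Sigma_2$-formulas go up.
Suppose that the smaller model satisfies $\forall x \exists y\, \delta$ with $\delta \in \Delta_0$.
For each $c$ it contains an $s$ with $\forall x < c\, \exists y < s\, \delta$.
These statements go up, and by cofinality so does $\forall x \exists y\, \delta$.
\end{proof}

\section{Basics}\label{s:Basics}

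We first place $\PPHP$ among the principles of the previous section.

\begin{proposition}\label{pro:easy}
Let $n \geq 1$.
\begin{enumerate}
  \item $I\Sigma_1 + \PPHP(\Sigma_n)$ proves $\exists b\, \forall x\, (\Sigma_n\colon bx + 1 \to (2)^1_x)$, and hence $\GPHP(\Sigma_n)$.
  \item $I\Sigma_1 + \PPHP(\Sigma_n)$ proves $\FRT(\Sigma_n)$.
  \item $I\Sigma_n$ proves $\PPHP(\Sigma_n)$, but not $\PPHP(\Sigma_{n+1})$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $b$ witness $\PPHP(\Sigma_n)$.

(1)
Let $F\colon y \to x$ be a $\Sigma_n$-injection.
Split $y \times x$ into at most $b$ finite blocks, each contained in the graph of $F$ or disjoint from it.
The union of those blocks that are graphs of partial injections is a finite set of size at most $bx$.
It contains the graph of $F$, so $y \leq bx$.

(2)
Let $y = R(x,e,b^k)$ and let $C\colon [y]^e \to k$ be $\Sigma_n$.
Take a finite $g\colon [y]^e \times k \to b$ such that the graph of $C$ is a union of blocks.
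Then $C(t)$ depends only on $(g(t,i) : i < k)$.
This is a finite coloring with $b^k$ colors, and its homogeneous sets are homogeneous for $C$.

(3)
In $I\Sigma_n$, bounded $\Sigma_n$-sets are finite, so $b = 2$ works.
The rest follows from (1) and Theorem \ref{thm:knowns}(6).
\end{proof}

\begin{lemma}\label{lem:saturated}
Let $\M \models I\Delta_0 + \exp$.
If $\M$ has an orbit bound, then $\M \models \PPHP$.
The converse holds if $\M$ is countable and recursively saturated.
\end{lemma}

\begin{proof}
Let $b$ be an orbit bound.
Given $p$ and $c$, take a fine finite $g\colon d^2 \to b$ with $d > p,c$.
Then $x \mapsto g(x,p)$ witnesses \eqref{eq:PPHP}.

For the converse, note that the product of the witnesses for finitely many formulas works for all of them at once.
By recursive saturation, a single $b$ works for every finite set of formulas.
By recursive saturation again, for each $c$ there is a finite $g\colon c \to b$ such that elements of the same block have the same type.
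In a countable recursively saturated structure, elements of the same type lie in the same orbit.
\end{proof}

The back-and-forth argument in the next proof is due to Kossak \cite{Kossak} and Kaye \cite{Kaye91}, and we follow the version in \cite[Theorem 2.1]{FKWY}.
We add only the last paragraph.

\begin{theorem}\label{thm:necessity}
Every countable $\M \models B\Sigma_1 + \exp + \neg I\Sigma_1$ has an orbit bound.
\end{theorem}

\begin{proof}
Take $I$ and $(a_i : i \in I)$ from Theorem \ref{thm:knowns}(2).
Add the $\Delta_1$-relation $u = a_i$ to the language. This preserves $B\Sigma_1 + \exp$.
We identify the $\Delta_0$-formulas of $M$, standard or not, with their G\"odel numbers, and evaluate them by the usual $\Delta_1$ truth definition.
For $e > I$, write $\bar{x} \approx_e \bar{y}$ if
\[
  \delta(a_i,\bar{x}) \leftrightarrow \delta(a_i,\bar{y})
  \quad\text{for all } i \in I \text{ and all } \Delta_0\text{-formulas } \delta < e.
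\]

Suppose that $\bar{x} \approx_e \bar{y}$ and $x' < a_l$.
Let $e' = \lfloor \log\log e \rfloor$, so that $e' > I$.
We claim that $(\bar{x},x') \approx_{e'} (\bar{y},v)$ for some $v < a_l$.
Otherwise, for every $v < a_l$ there are $k \in I$ and $\delta < e'$ such that $\delta(a_k,\bar{x},x')$ and $\delta(a_k,\bar{y},v)$ have different truth values.
By $B\Sigma_1$, we can always take $k \leq i$ for one fixed $i \in I$ with $i \geq l$.
Let $\gamma(a_i,\bar{z})$ be the formula
\[
  \exists v < a_l \bigwedge_{k \leq i}\, \bigwedge_{\delta < e'} \pm\, \delta(a_k,\bar{z},v),
\]
with the signs that make it true for $\bar{z} = \bar{x}$ and $v = x'$.
Here $a_l$ and the $a_k$ are defined by quantifiers bounded by $a_i$, using binary numerals for $l$ and $k$.
So $\gamma$ is a $\Delta_0$-formula whose length is polynomial in $e'$, and hence $\gamma < e$.
But $\gamma(a_i,\bar{x})$ is true and $\gamma(a_i,\bar{y})$ is false, a contradiction.

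Thus the pairs $(\bar{x},\bar{y})$ with $\bar{x} \approx_e \bar{y}$ for some $e > I$ form a back-and-forth system.
As $\M$ is countable, such tuples lie in the same orbit.

Now fix $e > I$, and let $c$ be arbitrary.
Among the triples $(x,i,\delta) \in c \times I \times e$, those with $\delta(a_i,x)$ true and those with $\delta(a_i,x)$ false form two disjoint bounded $\Sigma_1$-sets.
Let $D \subseteq c \times e \times e$ be a finite set separating them, and let $g(x)$ code the section of $D$ at $x$.
If $g(x) = g(y)$ then $x \approx_e y$.
So $g$ is fine, and $2^{e^2}$ is an orbit bound.
\end{proof}

\begin{corollary}\label{cor:necessity}
If a countable $\M$ expands to $T_n$, then $\M$ has an orbit bound.
Moreover, $B\Sigma_n + \exp \vdash \PPHP(\Sigma_n)$.
\end{corollary}

\begin{proof}
Let $\M = (M,B)$, and choose $C$ with $(M,B \oplus C) \models B\Sigma_n + \exp + \neg I\Sigma_n$.
Theorem \ref{thm:necessity} applies to $(M,(B \oplus C)^{(n-1)})$, and the automorphisms of this structure preserve $B$.
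For the second statement, use Proposition \ref{pro:easy}(3) if $I\Sigma_n$ holds.
If it fails, use the first statement and Lemma \ref{lem:saturated}.
\end{proof}

\section{Finite Partitions and Cofinal Extensions}\label{s:Cofinal}

Gaifman \cite{Gaifman} proved that $\Delta_0$-elementary cofinal extensions of models of $\PA$ are elementary.
In this section we show that an orbit bound can take the place of full induction, provided that the extension adds no small elements.
For models of $B\Sigma_n + \exp + \neg I\Sigma_n$, Mengzhou Sun has announced a related analysis of elementarity in terms of the sets coded on a definable cut.

\begin{theorem}\label{thm:Gaifman}
Suppose that $\M \models I\Sigma_1$ has an orbit bound $b$, and let $b^* = b^{6b2^b}$.
Let $\N$ be a $\Delta_0$-elementary cofinal extension of $\M$ with no new elements below $b^*$.
Then $\M \prec \N$.
If $\N$ is countable, then also $\M \cong \N$.
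\end{theorem}

The obstacle is the lack of collection, as the witnesses for a statement on a finite set may be unbounded.
We shall show that they are bounded on each block of a suitable partition.
This rests on a lemma of finite combinatorics.
The use of a probability distribution was suggested by the minimax arguments for dominating sets in tournaments (e.g., \cite{BLT}).

\begin{lemma}[$I\Sigma_1$]\label{lem:triple}
Let $V$ be a nonempty finite set, let $\ell = 6b$, and let $g\colon V^2 \to b$ and $h\colon V^\ell \to V$ be finite functions.
Then there are $t_0,t_1,t_2 \in V^\ell$ with the following property, where $z_i = h(t_i)$.
Whenever $\{i,j,k\} = \{0,1,2\}$, some entry $y$ of $t_i$ satisfies
\[
  g(y,z_j) = g(z_k,z_j).
\]
\end{lemma}

\begin{proof}
We may argue in $\WKL_0$, which is conservative over $I\Sigma_1$ and proves Brouwer's fixed point theorem in all dimensions \cite[\S\S IV.7 and IX.2]{Simpson}.
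For a probability distribution $\mu$ on $V$, let $\Phi(\mu)$ be the distribution of $h(t)$ when the entries of $t$ are drawn independently from $\mu$.
Then $\Phi$ is a polynomial map of a simplex to itself.
Let $\mu$ be a fixed point.

Draw all $3\ell$ entries of $t_0,t_1,t_2$ independently from $\mu$, and fix $(i,j,k)$.
Conditionally on $t_j$, the entries of $t_i$ together with $z_k$ are $\ell + 1$ independent samples from $\mu$.
Color each sample $y$ by $g(y,z_j)$.
At most $b$ of the samples have a color shared by no other sample.
By symmetry, $z_k$ is one of these with probability at most $b/(\ell + 1)$.
There are six choices of $(i,j,k)$, and $6b/(\ell+1) < 1$.
So some outcome has the required property.
\end{proof}

In the next lemma the preorder is arbitrary, and no induction is assumed for it.
We write $y \lhd x$ for the negation of $x \unlhd y$.

\begin{lemma}\label{lem:cofinal-set}
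Let $M \models I\Sigma_1$, and let $\unlhd$ be a total preorder on a nonempty finite set $V$ of $M$.
Suppose that $g\colon V^2 \to b$ is finite and that $\lhd$ is a union of blocks of $g$.
Then there is a finite $Y \subseteq V$ with $|Y| \leq 6b2^b$ such that every $x \in V$ satisfies $x \unlhd y$ for some $y \in Y$.
\end{lemma}

\begin{proof}
Let $\ell = 6b$.
For a finite $S \subseteq b$, say that $x \in V$ is an \emph{$S$-bound} of $t \in V^\ell$ if $g(y,x) \in S$ for all entries $y$ of $t$.
For each $S$ such that some tuple has no $S$-bound, put the entries of the least such tuple into $Y$.
This definition takes place in $M$ and mentions only $g$.
So $Y$ is finite and $|Y| \leq \ell 2^b$.

Suppose that $y \lhd x$ for all $y \in Y$.
Consider the finite set $S = \{g(y,x) : y \in Y\}$.
Every pair whose color is in $S$ belongs to $\lhd$.
Also, $x$ is an $S$-bound of every tuple from $Y$, so $S$ contributed no tuple to $Y$.
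Hence every $t \in V^\ell$ has an $S$-bound. Let $h(t)$ be the least one.
Then $h$ is finite, and $y \lhd h(t)$ for all entries $y$ of $t$.

Apply Lemma \ref{lem:triple}.
Its conclusion is symmetric, so we may assume $z_0 \unlhd z_1 \unlhd z_2$.
Some entry $y$ of $t_0$ satisfies $g(y,z_1) = g(z_2,z_1)$.
Since $y \lhd z_0 \unlhd z_1$, this color belongs to $\lhd$.
Thus $z_2 \lhd z_1$, a contradiction.
\end{proof}

\begin{lemma}[Piecewise collection]\label{lem:collection}
Let $\M$, $b$ and $b^*$ be as in Theorem \ref{thm:Gaifman}.
Let $P \subseteq M^m \times M$ be invariant under $\Aut(\M)$, and let $0 < c \in M$.
Then there is a finite $h\colon c^m \to b^*$ such that for every block $X$ of $h$ there is $s \in M$ with
\[
  \forall x \in X\, \big(\exists v\, P(x,v) \to \exists v < s\, P(x,v)\big).
\]
\end{lemma}

\begin{proof}
For $x \in M^m$, let $U(x)$ be the set of $s$ that satisfy the displayed implication.
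It is a nonempty final segment of $M$.
So we get an invariant total preorder by putting $x \unlhd y$ iff $U(x) \supseteq U(y)$.
Let $V = c^m$ and let $g\colon V^2 \to b$ be fine and finite.
By invariance, Lemma \ref{lem:cofinal-set} applies. Let $Y$ be the set it provides, and let $h(x)$ code $(g(y,x) : y \in Y)$.

Given a block $X$, pick $x \in X$ and $y \in Y$ with $x \unlhd y$.
Every $x' \in X$ satisfies $g(y,x') = g(y,x)$, and hence $x' \unlhd y$.
So any $s \in U(y)$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gaifman}]
All statements about finite sets below are $\Delta_0$ once suitable bounds from $M$ are added as parameters.

Let $y \in N^m$.
Choose $c \in M$ above the entries of $y$ and a fine finite $g\colon c^m \to b$ in $M$.
The value $g(y)$, computed in $\N$, lies in $M$.
By $\Delta_0$-elementarity it is also taken on some tuple from $M$.
Let $O(y) \subseteq M^m$ be the orbit that contains the corresponding block.
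The same reasoning shows:
\begin{itemize}
  \item[$(*)$] every $\Delta_0$-formula with parameters in $M$ that holds of $y$ in $\N$ holds of some element of $O(y)$ in $\M$.
\end{itemize}
Indeed, we need only conjoin the formula with $g(x) = g(y)$.
If $g'$ is another choice of $g$, then $(*)$ applied to $g'(x) = g'(y)$ shows that $g'$ yields the same orbit.
So $O(y)$ depends only on $y$.

We show that the pairs $(x,y)$ with $x \in O(y)$ form a back-and-forth system between $\M$ and $\N$.
This suffices, because $x \in O(x)$ for $x \in M^m$.
Fix such a pair, and $c$ and $g$ as above.
By $(*)$, $x$ and $y$ satisfy the same atomic formulas.

Let $w \in N$.
By $(*)$, some $(x',v') \in O(y,w)$ has $g(x') = g(y)$.
An automorphism takes $x'$ to $x$.
If it takes $v'$ to $v$, then $(x,v) \in O(y,w)$.

Conversely, let $v \in M$, and let $P$ be the orbit of $(x,v)$.
Take $h$ from Lemma \ref{lem:collection}.
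Since $h(y) < b^*$, we have $h(y) \in M$.
So
\[
  X = \{x' \in c^m : g(x') = g(y) \wedge h(x') = h(y)\}
\]
is a finite set of $M$, and $\N \models y \in X$.
Every $x' \in X$ in $M$ lies in the orbit of $x$, so $P(x',v')$ holds for some $v'$.
By the choice of $h$, there is $s \geq c$ in $M$ such that we can always take $v' < s$.

Let $g^+\colon s^{m+1} \to b$ be fine and finite in $M$, and form the set
\[
  W = \{g^+(y,w) : w < s\}
\]
in $\N$.
Its code is below $2^b \leq b^*$, so it lies in $M$.
By $\Delta_0$-elementarity, some $x' \in X$ in $M$ satisfies $W = \{g^+(x',v') : v' < s\}$.
Hence $W$ contains a color whose block lies inside $P$.
Choose $w < s$ in $N$ such that $g^+(y,w)$ is this color.
Then $O(y,w) = P$, that is, $(x,v) \in O(y,w)$.
\end{proof}

\section{Finite Partitions and the Failure of Induction}\label{s:Main}

We now come to the main theorem.

\begin{theorem}\label{thm:main}
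For every $n \geq 1$, the first order consequences of $\RCA_0^* + B\Sigma^0_n + \neg I\Sigma^0_n$ are axiomatized by
\[
  B\Sigma_n + \exp + \PPHP.
\]
More generally, for an arithmetical formula $\theta(B)$ with no other free variable, $T_n \vdash \forall B\, \theta(B)$ iff $\theta(B)$ follows from $B\Sigma_n + \exp + \PPHP$ in the language with $B$.
\end{theorem}

We derive it from a criterion for individual countable models.
The implication from (2) to (1) is a converse to the automorphism theorem of Kossak and Kaye.

\begin{theorem}\label{thm:countable}
Let $n \geq 1$ and let $\M$ be a countable nonstandard model of $B\Sigma_n + \exp$.
The following are equivalent.
\begin{enumerate}
  \item $\M$ expands to $T_n$.
  \item $\M$ has an orbit bound.
\end{enumerate}
If $\M \models I\Sigma_1$, they are also equivalent to:
\begin{enumerate}
  \item[(3)] For some $b \in M$, every countable $\Delta_0$-elementary cofinal extension of $\M$ with no new elements below $b$ is isomorphic to $\M$.
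\end{enumerate}
\end{theorem}

The remaining ingredient is a supply of cofinal extensions in which induction fails.
We adapt Friedman's embedding construction, in the form for $I\Sigma_1$ due to Ressayre \cite{Ressayre} and to Dimitracopoulos and Paris \cite{DP88}.
Instead of making the range an initial segment, we confine it to a small finite set.

\begin{lemma}\label{lem:embedding}
Let $\M = (M,B)$ be a countable nonstandard model of $I\Sigma_1$, and let $b \in M$.
There is a $\Delta_0$-elementary embedding $j\colon \M \to \M$ fixing $[0,b]$ pointwise, such that the downward closure $J$ of $j[M]$ is a singular cut of $M$.

Consequently, $\M$ has a countable $\Delta_0$-elementary cofinal extension that has no new elements below $b$ and expands to $T_1$.
\end{lemma}

\begin{proof}
We may assume that $b$ is nonstandard.
Let $I$ be the least cut that contains $b$ and is closed under exponentiation.
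By $I\Sigma_1$ there is $a > I$.
Let $d$ exceed the codes of all sequences of length at most $b$ whose entries are subsets of $a$.
Enumerate $M$ as $u_0 = d, u_1, u_2, \ldots$.
We choose $u'_0 = d, u'_1, u'_2, \ldots$ such that for every $k$,
\begin{itemize}
  \item[$(\dagger)$] each $\Sigma_1$-formula with parameters in $I$ that holds of $(u_0,\ldots,u_k)$ also holds of $(u'_0,\ldots,u'_k)$.
\end{itemize}

Let $\Sat(w,z)$ be the usual universal $\Sigma_1$-formula, where $w$ codes a formula together with its parameters.
A standard formula with parameters in $I$ has a code in $I$.
For a finite set $t$ and a sequence $z$, let $\rho(t,z,v)$ be $\forall w \in t\, \Sat(w,z^\frown v)$.
This is $\Sigma_1$ by collection.
Fix a partial $\Sigma_1$-function $f$ such that $\rho(t,z,f(t,z))$ holds whenever $\exists v\, \rho(t,z,v)$ does.

Suppose that $z' = \langle u'_0,\ldots,u'_k \rangle$ satisfies $(\dagger)$.
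By $I\Sigma_1$, the set
\[
  E = \{w < a : \Sat(w,\langle u_0,\ldots,u_{k+1} \rangle)\}
\]
is finite.
For $i \in I$, the code of $E \cap i$ lies in $I$, so $(\dagger)$ gives $\exists v\, \rho(E \cap i,z',v)$.
By $\Sigma_1$-overspill, this also holds for some $i$ with $I < i \leq a$.
Let $t_{k+1} = E \cap i$ and $u'_{k+1} = f(t_{k+1},z')$.
As $t_{k+1} \supseteq E \cap I$, condition $(\dagger)$ is preserved.

Let $j(u_k) = u'_k$.
By $(\dagger)$, $j$ is $\Delta_0$-elementary and fixes $I$ pointwise.
The graph of exponentiation is $\Delta_0$, so $J$ is closed under exponentiation.
Iterating $f$ from $\langle d \rangle$ gives one partial $\Sigma_1$-function $f^*$ such that
\[
  u'_k = f^*(\langle t_1,\ldots,t_k \rangle) \quad\text{for all } k.
\]
All these arguments are below $d$.
By $I\Sigma_1$, the values of $f^*$ on arguments below $d$ form a finite set $S$, and $|S| \leq d$.
Now $j[M] \subseteq S$ and $d = j(d) \in J$.
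So $J$ is proper and singular.

For the last statement, identify $\M$ with its image and take $(J,B \cap J)$.
The set $B \cap J$ belongs to $\Cod(M/J)$, and $(J,\Cod(M/J)) \models T_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:countable}]
Corollary \ref{cor:necessity} shows that (1) implies (2).

Let $n = 1$.
If $I\Sigma_1$ fails in $\M$, its $\Delta_1$-sets form an expansion to $T_1$, so (1) and (2) both hold.
If $\M \models I\Sigma_1$, then (2) implies (3) by Theorem \ref{thm:Gaifman}, and (3) implies (1) by Lemma \ref{lem:embedding}.
Since (2) and (3) do not mention $n$, this proves their equivalence in general.

Let $n > 1$, and suppose that $\M = (M,B)$ has an orbit bound.
We find sets $C_1,\ldots,C_n$ such that
\begin{equation}\label{eq:inversion}
  (M,B^{(n-k)} \oplus C_k) \models B\Sigma_k + \neg I\Sigma_k.
\end{equation}
The structure $(M,B^{(n-1)})$ satisfies $B\Sigma_1 + \exp$ and has the same automorphisms as $\M$.
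So the case $n = 1$ provides $C_1$.
Given $C_k$ with $k < n$, let $A = B^{(n-k-1)}$, so that $(M,A) \models B\Sigma_{k+1}$.
By Theorem \ref{thm:knowns}(4), there is $C_{k+1}$ such that $(M,A \oplus C_{k+1}) \models B\Sigma_{k+1}$ and $A' \oplus C_k$ is $\Delta_2$ in $A \oplus C_{k+1}$.
Every set that is $\Sigma_k$ in $A' \oplus C_k$ is then $\Sigma_{k+1}$ in $A \oplus C_{k+1}$.
Hence \eqref{eq:inversion} holds for $k+1$.
In the end, the $\Delta_1$-sets of $(M,B \oplus C_n)$ form an expansion of $\M$ to $T_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(M,\mathcal{X})$ be a countable model of $T_n$ and let $B \in \mathcal{X}$.
Then $(M,B) \models B\Sigma_n + \exp + \PPHP$, by Corollary \ref{cor:necessity} and Lemma \ref{lem:saturated}.

Conversely, suppose that $B\Sigma_n + \exp + \PPHP + \neg\theta(B)$ is consistent, and take a countable recursively saturated model of it.
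This model has an orbit bound by Lemma \ref{lem:saturated}, so it expands to $T_n$ by Theorem \ref{thm:countable}.
Thus $T_n \not\vdash \forall B\, \theta(B)$.
For first order sentences, the same argument applies with $B = \emptyset$.
\end{proof}

By Proposition \ref{pro:easy}(3), the first order part of $T_n$ is contained in $\PA$ but in no $I\Sigma_m$.
In particular, it is not finitely axiomatizable.
The case $n = 1$ also has the following purely first order form.

\begin{corollary}\label{cor:cuts}
A countable recursively saturated $M \models B\Sigma_1 + \exp$ satisfies $\PPHP$ iff it is isomorphic to a singular cut of itself.
Hence $B\Sigma_1 + \exp + \PPHP$ axiomatizes the sentences true in all singular cuts.
\end{corollary}

\begin{proof}
Singular cuts expand to $T_1$, so they satisfy $B\Sigma_1 + \exp + \PPHP$.
Conversely, let $M \models \PPHP$.
If $M \models I\Sigma_1$, combine Lemma \ref{lem:saturated}, Lemma \ref{lem:embedding} and Theorem \ref{thm:Gaifman}.
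Otherwise there are $d \in M$ and a $\Delta_0$-formula $\delta$ such that the least witnesses for the statements $\exists y\, \delta(x,y)$, $x < d$, are unbounded in $M$.
By Theorem \ref{thm:knowns}(5), $M$ is a proper cut of some $K \cong M$.
Fix $s \in K - M$.
The least witnesses below $s$ form a finite set of $K$ with at most $d$ elements, and this set shows that $M$ is singular in $K$.
\end{proof}

\section{Weak Pigeonhole Principle and $\kappa$-like Models}\label{s:Separations}

This section contains two separations.
Here $M$ and $N$ are structures in the language of arithmetic alone.
In view of Proposition \ref{pro:easy}(2), the first result extends \cite[Theorem 5.1]{Wang} from $\Sigma_{n+1}$-colorings to all definable colorings.

\begin{theorem}\label{thm:WPHP}
Let $n \geq 1$, let $M \models I\Sigma_n$ be countable, and let $a \in M$.
Then $M$ has a $\Sigma_{n+1}$-elementary cofinal extension $N \models I\Sigma_n + \PPHP$ with no new elements below $a$.

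Hence $I\Sigma_n + \PPHP \not\vdash \WPHP(\Sigma_{n+1})$.
\end{theorem}

\begin{proof}
We may assume that $M$ is nonstandard.
Let $B$ be the satisfaction relation of $M$ for formulas in $\Sigma_{n-1} \cup \Pi_{n-1}$.
Then $(M,B) \models I\Sigma_1$.
Let $(N,B^N)$ be the extension given by Lemma \ref{lem:embedding} with $b = a$.
It expands to $T_1$, so $N \models \PPHP$.

By Proposition \ref{pro:cofinal}, the extension is $\Sigma_2$-elementary in the language with $B$.
Tarski's clauses for the standard formulas in $\Sigma_{n-1} \cup \Pi_{n-1}$ are $\Pi_2$-sentences of this language, so $B^N$ obeys them.
Therefore each $\Sigma_{n+1}$-formula of arithmetic is equivalent, in both structures, to the same $\Sigma_2$-formula in $B$.
So $N$ is a $\Sigma_{n+1}$-elementary extension of $M$, and $N \models I\Sigma_n$ by Theorem \ref{thm:knowns}(6).

Finally, start from a model $M$ with a $\Sigma_{n+1}$-injection $2x \to x$, which exists by Theorem \ref{thm:knowns}(6), and let $a = 2x$.
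The same formula defines the same injection in $N$.
\end{proof}

Recall that a model is $\kappa$-like if it has cardinality $\kappa$ and all its proper initial segments are smaller.
When $\kappa$ is a limit cardinal, such a model satisfies $\GPHP$.
The second result shows that singular cuts obey strictly more than singular cardinals require.
In particular, $\GPHP$ cannot replace $\PPHP$ in Theorem \ref{thm:main}.

\begin{theorem}\label{thm:kappa}
Let $\kappa$ be an uncountable cardinal of cofinality $\omega$, and let $n \geq 1$.
\begin{enumerate}
  \item Every model of $I\Sigma_1 + \PPHP$ is elementarily equivalent to a $\kappa$-like model.
  \item There is a $\kappa$-like model of $I\Sigma_n + \neg\PPHP(\Sigma_{n+1})$.
\end{enumerate}
\end{theorem}

Both parts use the next lemma, whose proof is an indiscernibles construction in the style of Paris and Mills \cite{PM}.

\begin{lemma}\label{lem:kappa}
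Let $M \models I\Sigma_n$ be countable and nonstandard, and let $0 < a \in M$.
Then $M$ has a $\kappa$-like $\Sigma_{n+1}$-elementary cofinal extension $N$ with no new elements below $a$.
Moreover, we can arrange that for cofinally many $c \in M$, every $x < c^2$ in $N$ has the form $f(u)$, where $f \in M$ is a finite function and $u < \lfloor c/a \rfloor$ lies in $N$.
\end{lemma}

\begin{proof}
Fix a nonstandard $\nu \in M$.
Choose an increasing cofinal sequence $a < c_0 < c_1 < \cdots$ in $M$ as follows.
Given $c_j$, let
\[
  k_j = c_j^{2c_j}, \qquad
  \rho_j(x) = \max_{1 \leq m \leq \nu} R(x,m,k_j), \qquad
  r_j = \rho_j^{(\nu)}(\nu),
\]
where the superscript denotes iteration, and take $c_{j+1} \geq a r_j^\nu$.
For each $j$, list all finite colorings $[r_j]^m \to k_j$ of $M$ with $m$ standard.
Choose finite sets $r_j = X_{j,0} \supseteq X_{j,1} \supseteq \cdots$ such that $|X_{j,i}| = \rho_j^{(\nu-i)}(\nu)$ and $X_{j,i+1}$ is homogeneous for the $i$-th coloring.

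Let $\kappa_j < \kappa$ be cardinals with supremum $\kappa$.
By compactness, some $M^* \succ M$ has subsets $U_j$ of size $\kappa_j$ such that $U_j \subseteq X_{j,i}$ in $M^*$ for all $i$.
Let $N \subseteq M^*$ consist of the values
\[
  f(\bar{u}_0,\ldots,\bar{u}_l),
\]
where each $\bar{u}_i$ is a subset of $U_i$ of standard size $m_i$, and $f \in M$ is a finite function on $\prod_{i \leq l} [r_i]^{m_i}$.
Then $N$ is a cofinal extension of $M$ of size $\kappa$.
By $I\Sigma_n$, the witnesses for a $\Sigma_n$-formula on a finite set of instances can be chosen by a finite function of $M$.
So $N$ is $\Sigma_n$-elementary in $M^*$ by the Tarski--Vaught test.
As $M \prec M^*$, it follows that $M$ is $\Sigma_{n+1}$-elementary in $N$.

Let $x = f(\bar{u}_0,\ldots,\bar{u}_l) < c_j^2$.
We may assume that all values of $f$ are below $c_j^2$.
Suppose that $l \geq j$.
The set $\prod_{i < l} [r_i]^{m_i}$ has at most $c_l$ elements, so the map $\bar{u} \mapsto f(\cdot,\bar{u})$ on $[r_l]^{m_l}$ has at most $k_l$ values.
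It is therefore constant on some $[X_{l,i}]^{m_l}$, and $x$ has a representation without $\bar{u}_l$.
By repeating this step, we represent $x$ using only $U_0,\ldots,U_{j-1}$.

For $j = 0$ this gives $x \in M$.
For $j > 0$ it shows that $N$ has fewer than $\kappa$ elements below $c_j^2$.
It also shows that $x = f'(u)$ with $f' \in M$ and $u < r_{j-1}^\nu \leq \lfloor c_j/a \rfloor$, where $u$ codes $(\bar{u}_0,\ldots,\bar{u}_{j-1})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kappa}]
(1)
We may assume that the given model is countable and recursively saturated, so that it has an orbit bound $b$.
Apply Lemma \ref{lem:kappa} with $n = 1$ and $a = b^*$.
The resulting extension is elementary by Theorem \ref{thm:Gaifman}.

(2)
Let $M \models I\Sigma_n$ be countable with a $\Sigma_{n+1}$-injection $F\colon M \to a$.
Write $F(f) = i$ as $\exists s\, \pi(f,i,s)$ with $\pi \in \Pi_n$.
Let $N$ be given by Lemma \ref{lem:kappa}, so that $N \models I\Sigma_n$.
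The statement that $\pi(f,i,s)$ and $\pi(f',i,s')$ imply $f = f'$ is $\Pi_{n+1}$, so it holds in $N$.

We lift $F$ by the device of \cite[Lemma 4.4]{Wang}.
Let $c$ be as in Lemma \ref{lem:kappa}.
For $x < c^2$ in $N$, take the least quadruple $\langle f,i,s,u \rangle$ such that
\[
  \pi(f,i,s), \quad i < a, \quad u < \lfloor c/a \rfloor, \quad f(u) = x.
\]
Some such quadruple exists by the lemma, and a least one exists by $I\Sigma_n$.
Let $G(x) = au + i$.
Then $G$ is a $\Sigma_{n+1}$-map from $c^2$ to $c$.
It is injective, since $i$ determines $f$, and $f$ and $u$ determine $x$.
As $c$ can be arbitrarily large, $\PPHP(\Sigma_{n+1})$ fails in $N$ by Proposition \ref{pro:easy}(1).
\end{proof}

\section{Questions}

Over $I\Sigma_n$ we now have
\[
  B\Sigma_{n+1} \to \PPHP(\Sigma_{n+1}) \to \FRT(\Sigma_{n+1}) \to \GPHP(\Sigma_{n+1}),
\]
where the last implication is immediate from the definitions.
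By Theorem \ref{thm:WPHP}, even the full scheme $\PPHP$ does not imply $\WPHP(\Sigma_{n+1})$.
By Theorem \ref{thm:kappa}, even the full scheme $\GPHP$ does not imply $\PPHP(\Sigma_{n+1})$.
We do not know whether the full schemes $\WPHP$ and $\FRT$ together imply $\PPHP$.

The model in Theorem \ref{thm:kappa}(2) violates the linear pigeonhole principle of Proposition \ref{pro:easy}(1).
Does this principle, taken for all definable maps, imply $\PPHP$?
We expect that it does not, since it bounds the sizes of definable sets but provides no partitions.

Finally, Theorem \ref{thm:Gaifman} gives elementarity in all cardinalities, while Theorem \ref{thm:countable} uses countability in both directions.
It would be interesting to have a criterion for an uncountable model to expand to $T_n$.

\end{document}
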